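# A short proof of the load threshold for cuckoo hashing with overlapping blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walzer determined the load threshold of $k$-ary cuckoo hashing with windows of size $\ell$, for all $k,\ell\ge2$, using local weak convergence and a general theorem on belief propagation. We give an elementary, self-contained proof. Keys with $k$ windows are compared with keys that have one window, and for those the greedy algorithm is optimal. The proof also expresses the threshold as the minimum of a single explicit function.

## 1. The result

A table has $n$ cells, indexed by $\mathbb Z_n$. A *window* is one of the $n$ cyclic intervals $[i,i+\ell)$. Each of $\lfloor cn\rfloor$ keys chooses $k$ windows, all choices being independent and uniform. A *placement* puts every key in a cell of one of its windows, with at most one key per cell. Throughout, $k,\ell\ge2$ are fixed, $z^+=\max(z,0)$, and "whp" means with probability tending to $1$ as $n\to\infty$.

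Define
$$
A(\lambda)=\sum_{j=1}^{\ell}e^{j\lambda}\frac{(-j\lambda)^{\ell-j}}{(\ell-j)!},
\qquad
\varphi(\lambda)=\lambda-1+\frac1{A(\lambda)},
$$
$$
H(\lambda)=\frac{(k-1)^{k-1}}{k^k}\cdot\frac{\lambda^k}{\varphi(\lambda)^{k-1}},
\qquad
\gamma=\inf_{\lambda>0}H(\lambda). \tag{1}
$$
Section 3 shows that $A$ and $\varphi$ are positive for $\lambda>0$.

**Theorem.** *Let $k,\ell\ge2$ and $\varepsilon>0$.*

1. *If $c>\gamma+\varepsilon$, then whp no placement exists.*
2. *If $c<\gamma-\varepsilon$, then whp a placement exists.*
3. *The infimum in (1) is attained and equals Walzer's constant $\gamma_{k,\ell}=\inf_{\lambda>0}\{f_{k,\ell}(\lambda):g_{k,\ell}(\lambda)<0\}$. His real analytic functions are*
$$
f_{k,\ell}(\lambda)=\frac{\lambda}{k\,\varphi'(\lambda)^{k-1}},
\qquad
g_{k,\ell}(\lambda)=\frac{k-1}{k}\,\lambda\varphi'(\lambda)-\varphi(\lambda).
$$

For example,
$$
\gamma_{2,2}=\min_{\lambda>0}\frac{\lambda^2}{4\left(\lambda-1+(e^{2\lambda}-\lambda e^\lambda)^{-1}\right)}\approx0.964995 .
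$$

### Previous work

Windows were proposed by Dietzfelbinger and Weidling [DW] and by Lehman and Panigrahy [LP], who studied large $\ell$. The exact threshold $\gamma_{k,\ell}$ is due to Walzer [W]. To my knowledge, his is the only previous proof.

He transforms the table into a weighted hypergraph, finds its local weak limit, and applies a theorem of Leconte, Lelarge and Massoulié [LLM], which extends work of Lelarge [L]. He then solves four distributional equations. A first-moment count and a random deletion argument remove the last $o(n)$ unplaced keys. The main difficulty lies in [LLM], whose proof uses Gibbs measures, convergence of multivariate belief propagation, and a zero-temperature limit.

### What is new

The proof and the formula (1) are new. Of the steps just listed, we keep only a first-moment count. Beyond basic probability, including the convergence of finite Markov chains, we use two textbook results: Hall's theorem and the Efron–Stein inequality. Both are stated in Section 2.

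Sections 2–5 are the complete proof of the threshold. Section 6 is a calculation, needed only to match our formula with Walzer's. Section 7 notes that the same proof gives a sharp threshold for square windows in a two-dimensional table, a case raised as an open question in [W].

The method draws on known ideas. Replacing $k$-ary constraints by unary ones is the interpolation method of Guerra [G] and Franz and Leone [FL], used for matrix rank in [CEGHR]. Our upper bound on the number of unplaced keys follows the Hamilton–Jacobi approach to mean-field models [M, DM] and the usual comparison argument for such equations. Excluding small obstructions in a last step follows [L, W]. No result of these papers is assumed.

## 2. Adding one key

We allow keys to have different positive numbers of windows. A key is *confined* to a set $S$ of cells if all its windows lie in $S$. For a collection $K$ of keys, let $e(S)$ count the keys confined to $S$. Let $U=U(K)$ be the least number of keys that must be left out so that the rest can be placed. Hall's theorem, in its deficiency form [O], states that
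$$
U=\max_{S\subseteq\mathbb Z_n}\bigl(e(S)-|S|\bigr). \tag{2}
$$
Since $e(S\cup S')+e(S\cap S')\ge e(S)+e(S')$, a union of maximisers is a maximiser. Let $B=B(K)$ be the largest maximiser, and let $x=x(K)$ be the fraction of the $n$ windows that lie in $B$.

**Lemma 1.** *Adding a key raises $U$ by $1$ if the key is confined to $B$, and otherwise leaves $U$ unchanged. In both cases the new $B$ contains the old one. Moreover, $B$ is a union of windows.*

*Proof.* The new key raises $e(S)-|S|$ by $1$ on the sets to which it is confined and changes nothing else. So the maximum rises exactly when the key is confined to some maximiser, that is, to $B$. In both cases the old $B$ remains a maximiser. Finally, a cell of $B$ lying in no window inside $B$ could be deleted without changing $e(B)$, which would increase $e(B)-|B|$. ∎

Call a key with $j$ independent uniform windows a *$j$-key*. By Lemma 1, a new $j$-key raises $U$ with probability $x^j$.

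Let $K(c,t)$ consist of $\mathrm{Po}(cn)$ $k$-keys and, independently, $\mathrm{Po}(tn)$ $1$-keys. Put
$$
D(c,t)=\frac1n\,\mathbb E\,U(K(c,t))\qquad(c,t\ge0).
$$
This smooth function depends on $n$ and satisfies $0\le D\le c+t$. For $N\sim\mathrm{Po}(\mu)$ and $F$ of at most linear growth, $\frac{d}{d\mu}\mathbb EF(N)=\mathbb E[F(N+1)-F(N)]$. Hence, with $x=x(K(c,t))$,
$$
\partial_cD=\mathbb E[x^k],\qquad \partial_tD=\mathbb E[x]. \tag{3}
$$

We also have
$$
\operatorname{Var}U(K(c,t))\le2(c+t)n. \tag{4}
$$
Indeed, the Efron–Stein inequality [BLM, Ch. 3] implies that a function of $N$ independent variables has variance at most $N$ if changing one variable changes it by at most $1$. Given the total number $N$ of keys, the keys are i.i.d., so Lemma 1 yields $\operatorname{Var}(U\mid N)\le N$. Also, $\mathbb E[U\mid N]$ is a $1$-Lipschitz function of $N$. Thus $\operatorname{Var}U\le\mathbb EN+\operatorname{Var}N$, which is (4).

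If $x$ were deterministic, (3) would read $\partial_cD=(\partial_tD)^k$. This suggests that $D(0,\cdot)$ determines $D$. We compute $D(0,\cdot)$ first and then justify the suggestion.

## 3. One window per key

**Lemma 2.** *We have $D(0,\lambda)\to\varphi(\lambda)$, uniformly for $\lambda\ge0$ in bounded sets. For $\lambda>0$ we have $0<\varphi(\lambda)\le\lambda$.*

*Proof.* By (3), $D(0,\cdot)$ is $1$-Lipschitz, so pointwise convergence suffices. Both sides vanish at $0$, so fix $\lambda>0$. The numbers $Y_i$ of keys with window $[i,i+\ell)$ are independent $\mathrm{Po}(\lambda)$ variables. Discard the keys whose windows wrap around the table. This changes $\mathbb EU$ by at most $\ell\lambda$.

Process the remaining keys in order of their windows, from left to right. Put each in the leftmost free cell of its window, or reject it if there is none.

*This greedy rule is optimal* (cf. [Gl]). Whenever a key is rejected, mark the maximal run of currently occupied cells that contains its window. Every key stored in this run is confined to the run. Its window cannot end after that of the rejected key. Nor can it start before the run, because the cell preceding the run is still free. So if $S$ is the set of all marked cells, $e(S)-|S|$ is at least the number of rejections. Optimality follows from (2).

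*The rejection rate.* Just before the keys of window $i$ are processed, its occupied cells form an initial segment, of length $Q_i$ say. Then $(Q_i+Y_i-\ell)^+$ keys are rejected, and
$$
Q_{i+1}=\min\{\ell-1,\ (Q_i+Y_i-1)^+\}. \tag{5}
$$
This Markov chain on $\{0,\dots,\ell-1\}$ is irreducible and aperiodic. Let $Q$ have its stationary law, let $Y\sim\mathrm{Po}(\lambda)$ be independent of $Q$, and put $R=Q+Y$. Then
$$
D(0,\lambda)\to\mathbb E(R-\ell)^+\in(0,\lambda].
$$

Evaluating this limit is a standard queueing calculation (cf. [BG]). Let $p=\Pr[R=0]$. The next state
$$
Q^*=R-1+\mathbf 1_{R=0}-(R-\ell)^+
$$
has the same law as $Q$. Taking expectations gives $\mathbb E(R-\ell)^+=\lambda-1+p$.

Stationarity also gives $\Pr[R=1]=\Pr[Q=0]-p$, and $\Pr[R=j]=\Pr[Q=j-1]$ for $2\le j<\ell$. With $P(z)=\mathbb Ez^Q$, these relations say that
$$
P(z)e^{\lambda(z-1)}\equiv zP(z)+p(1-z)\pmod{z^\ell}.
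$$
Rearranging the power series,
$$
\frac{P(z)}{1-z}\equiv\frac{p}{e^{\lambda(z-1)}-z}=p\sum_{j\ge1}z^{j-1}e^{j\lambda(1-z)}\pmod{z^\ell}. \tag{6}
$$
The coefficients of $z^{\ell-1}$ give $1=pA(\lambda)$. Hence $\mathbb E(R-\ell)^+=\varphi(\lambda)$. ∎

## 4. From one window to $k$ windows

We need not prove that $x$ is concentrated. It suffices that $x$ is bounded above by a concentrated quantity.

**Lemma 3.** *For $c,t\ge0$ and $h>0$,*
$$
\partial_cD(c,t)\le\left(\frac{D(c,t+h)-D(c,t)}h\right)^{k}+\frac{3k}h\sqrt{\frac{c+t+h}n}.
$$

*Proof.* Add $\mathrm{Po}(hn)$ further $1$-keys to $K=K(c,t)$ to obtain $K'$, and put
$$
W=\frac{\mathbb E[U(K')\mid K]-U(K)}{hn}.
$$
By Lemma 1, each new key raises $U$ by $0$ or $1$, and each new key confined to $B(K)$ raises it by $1$. Hence $x(K)\le W\le1$.

The mean of $W$ is the difference quotient in the statement. Taking a conditional expectation does not increase variance, so (4) gives
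$$
\mathbb E|W-\mathbb EW|\le\frac{2\sqrt{2(c+t+h)n}}{hn}.
$$
As $w\mapsto w^k$ is $k$-Lipschitz on $[0,1]$,
$$
\partial_cD=\mathbb E[x^k]\le\mathbb E[W^k]\le(\mathbb EW)^k+k\,\mathbb E|W-\mathbb EW|.\qquad∎
$$

For $a>0$ and $\lambda\ge0$, define
$$
L(a,\lambda)=\max_{y\ge0}\,(\lambda y-ay^k)=(k-1)\left(\frac{\lambda^k}{k^ka}\right)^{1/(k-1)}.
$$

**Proposition 4.** *For every $a>0$,*
$$
\lim_{n\to\infty}D(a,0)=M(a),\qquad\text{where}\quad M(a)=\sup_{\lambda\ge0}\bigl(\varphi(\lambda)-L(a,\lambda)\bigr).
$$

*Proof. Lower bound.* Fix $\lambda\ge0$. By (3), for $0\le s\le1$,
$$
\frac{d}{ds}D\bigl(sa,(1-s)\lambda\bigr)=\mathbb E[ax^k-\lambda x]\ge-L(a,\lambda).
$$
So $D(a,0)\ge D(0,\lambda)-L(a,\lambda)$, and Lemma 2 gives $\liminf D(a,0)\ge M(a)$.

*Upper bound.* Fix $\eta\in(0,a)$. On the strip $0\le c\le a-\eta$, $t\ge0$, let $V(c,t)=L(a-c,t)$. Differentiation gives
$$
\partial_tV=y,\qquad\partial_cV=y^k,\qquad\text{where}\quad y=y(c,t)=\left(\frac t{k(a-c)}\right)^{1/(k-1)}.
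$$
Consider
$$
\Phi(c,t)=D(c,t)-V(c,t)-\eta c .
$$
We have $\Phi(0,0)=0$ and $\Phi(c,t)\le a+t-L(a,t)$, and the last expression tends to $-\infty$ as $t\to\infty$. So $\Phi$ attains its maximum over the strip at some point $(c,t)$ with $t\le\tau$, where $\tau$ does not depend on $n$.

Suppose that $c>0$ at this point, and take $h=n^{-1/4}$. By maximality, $\partial_c\Phi(c,t)\ge0$ and $\Phi(c,t+h)\le\Phi(c,t)$. Since $y$ increases with $t$, these inequalities give
$$
\partial_cD(c,t)\ge y(c,t)^k+\eta,\qquad\frac{D(c,t+h)-D(c,t)}h\le y(c,t+h).
$$
Lemma 3 now yields
$$
\eta\le y(c,t+h)^k-y(c,t)^k+O(n^{-1/4}).
$$
This is false for large $n$, because $y^k$ is uniformly continuous on $[0,a-\eta]\times[0,\tau+1]$.

Thus for large $n$ the maximum has $c=0$. Using $V(a-\eta,0)=0$ and Lemma 2, we get
$$
D(a-\eta,0)-\eta a\le\Phi(a-\eta,0)\le\max_{0\le t\le\tau}\bigl(D(0,t)-L(a,t)\bigr)\le M(a)+o(1).
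$$
By (3), $D(a,0)\le D(a-\eta,0)+\eta$. Let $n\to\infty$ and then $\eta\to0$. ∎

For $\lambda>0$, the inequality $\varphi(\lambda)\le L(a,\lambda)$ rearranges to $a\le H(\lambda)$. Therefore
$$
M(a)=0\ \text{ for }0<a\le\gamma,\qquad M(a)>0\ \text{ for }a>\gamma. \tag{7}
$$

## 5. The threshold

**Lemma 5.** *For each $a>0$ there is $\delta>0$ such that whp, in $K(a,0)$, no union of windows $S$ with $0<|S|\le\delta n$ has $e(S)\ge|S|$.*

*Proof.* Let $s=|S|$. Each maximal run of $S$ has some length $m\ge2$, so it is a union of $\lceil m/2\rceil\le2m/3$ pairs $\{i,i+1\}$. Thus $S$ is a union of at most $2s/3$ such pairs. The number of possible sets $S$ of size $s$ is therefore at most
$$
\sum_{j\le2s/3}\binom nj\le\Bigl(\frac ns\Bigr)^{2s/3}\sum_{j=0}^n\binom nj\Bigl(\frac sn\Bigr)^j\le\Bigl(\frac ns\Bigr)^{2s/3}e^s.
$$
Each contains at most $s$ windows, so $e(S)$ is Poisson with mean $\mu\le an(s/n)^k\le as^2/n$. Hence $\Pr[e(S)\ge s]\le\mu^s/s!\le(eas/n)^s$. The failure probability is at most
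$$
\sum_{1\le s\le\delta n}\bigl(e^2a\,(s/n)^{1/3}\bigr)^s.
$$
Choose $\delta<1$ with $e^2a\delta^{1/3}\le1/2$. The $s$th term is then at most $2^{-s}$ and tends to $0$ as $n\to\infty$. So the sum tends to $0$. ∎

**Proof of parts 1 and 2.** By monotonicity it suffices to treat a fixed $c\ne\gamma$. Choose $a$ strictly between $c$ and $\gamma$. Take our $\lfloor cn\rfloor$ keys and $K(a,0)$ to be initial segments of one sequence of independent $k$-keys.

Suppose $c>\gamma$. By Proposition 4 and (7), $D(a,0)$ has a positive limit. By (4) and Chebyshev's inequality, $U(K(a,0))>0$ whp. Whp our keys include all of $K(a,0)$, so they have no placement.

Suppose $c<\gamma$, and let $x,B,U$ refer to $K(a,0)$. Adding keys never decreases $x$, so (3), Proposition 4 and (7) give
$$
(\gamma-a)\,\mathbb E[x^k]\le D(\gamma,0)-D(a,0)\to0.
$$
Since $B$ is a union of windows, $|B|\le\ell xn\le\delta n$ whp. But $e(B)=|B|+U\ge|B|$, so Lemma 5 forces $B=\emptyset$ whp. Then $U=0$. Whp $K(a,0)$ includes all our keys, so they have a placement. ∎

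## 6. Agreement with Walzer's formula

We prove part 3. Fix $\lambda>0$. Let $Q_1,Q_2$ have the stationary law of (5) and let $Y\sim\mathrm{Po}(\lambda)$, all independent. Write
$$
Z=Q_1+Q_2+Y,\qquad\beta=\Pr[Z\ge\ell],\qquad u_i=(\ell-Q_i-Y)^+.
$$

**Walzer's definitions** [W, §§6 and 8]. His equations $(\star1)$ and $(\star3)$ say that his variables $I_{A_C\to B}$ and $I_{B\to A_C}$ are distributed as $Q_1$ and $\ell-1-Q_1$. His equations $(\star4)$ and $(\star2)$ say that $I_{B\to A_R}$ and $I_{A_R\to B}$ are Bernoulli variables with means $1-\beta$ and $\beta^{k-1}$. His definitions of $f=f_{k,\ell}(\lambda)$ and $g=g_{k,\ell}(\lambda)$ thus read
$$
f=\frac\lambda{k\beta^{k-1}},\qquad
g=\mathbb E\min\{\ell-1,\ 2\ell-2-Q_1-Q_2\}+f\cdot(1-\beta^k)+\mathbb ET-(\ell-1+f),
$$
where
$$
T=\Bigl(\ell-u_1-u_2-\sum_{j=1}^X(\ell-Z+I_j)^+\Bigr)^+.
$$
Here $Y$ is realised as $I_1+\dots+I_X$, with $X\sim\mathrm{Po}(kf)$ and independent Bernoulli variables $I_j$ of mean $\beta^{k-1}$. Cancelling terms,
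$$
g=\mathbb ET-\mathbb E(Q_1+Q_2-\ell+1)^+-\lambda\beta/k. \tag{8}
$$

**Step 1: $g=\frac{k-1}k\lambda\beta-\varphi$.** We claim that
$$
T=Y\mathbf 1_{Z>\ell}-(Q_1+Y-\ell)^++(Q_1-u_2)^+. \tag{9}
$$

- If $Z\le\ell$, then $u_1=\ell-Q_1-Y$, $u_2\ge Q_1$, and the sum inside $T$ is at least $Y$. Both sides of (9) vanish.
- If $Z>\ell$, that sum vanishes and $\ell-u_1=\min\{\ell,Q_1+Y\}\ge Q_1\ge u_2$. Both sides equal $\min\{\ell,Q_1+Y\}-u_2$.

The identity $\mathbb E[YF(Y)]=\lambda\,\mathbb EF(Y+1)$ gives $\mathbb E[Y\mathbf 1_{Z>\ell}]=\lambda\beta$. By Section 3, $\mathbb E(Q_1+Y-\ell)^+=\varphi$.

The last term of (9) equals $(Q_1+Q_2^*-\ell+1)^+$, where $Q_2^*=\ell-1-\min\{u_2,\ell-1\}$ is the successor of $Q_2$ under (5). Since $Q_2^*$ is stationary and independent of $Q_1$, this term cancels the middle term of (8) in expectation. Step 1 follows.

**Step 2: $\beta=\varphi'$.** In the notation of Section 3, for $0\le q<\ell$,
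$$
(q+R-\ell)^+-(q+Q^*-\ell+1)^+=(R-\ell)^+.
$$
To verify this, consider separately $R=0$, $1\le R\le\ell$ and $R>\ell$.

Let $\pi$ be the stationary probability vector of (5), which is differentiable in $\lambda$ by (6). Taking expectations in the last display gives $G\pi=\varphi\mathbf 1$, where $G$ is the symmetric matrix
$$
G_{qr}=\mathbb E(q+r+Y-\ell)^+-(q+r-\ell+1)^+\qquad(0\le q,r<\ell).
$$
Differentiate in $\lambda$ and multiply by $\pi^{\mathsf T}$ to get
$$
\varphi'=\pi^{\mathsf T}G'\pi+\pi^{\mathsf T}G\pi'.
$$
The first term is $\beta$, because $G'_{qr}=\Pr[q+r+Y\ge\ell]$. By symmetry of $G$, the second is $\varphi\,\mathbf 1^{\mathsf T}\pi'=0$.

This proves the stated formulas for $f$ and $g$. They are real analytic on $(0,\infty)$, since $A>0$ and $\varphi'=\beta>0$ there.

**Step 3: the two infima agree.** Since $\varphi\le\lambda$, we have $H\to\infty$ as $\lambda\to\infty$. For $\lambda\le1$, the bound $p=1-\lambda+\varphi\ge1-\lambda$ gives $\Pr[Q=0]=e^\lambda p\ge1-\lambda^2$. Hence
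$$
\varphi'=\beta\le2\Pr[Q\ge1]+\Pr[Y\ge2]\le3\lambda^2 .
$$
So $\varphi\le\lambda^3$ for $\lambda\le1$, and $H\to\infty$ as $\lambda\to0$ too. Thus $H$ attains its infimum and has a largest minimiser $\lambda_0$.

The formulas for $f$ and $g$ give
$$
\frac{H'}H=-\frac{kg}{\lambda\varphi},\qquad\frac fH=\Bigl(\frac\varphi{\varphi+g}\Bigr)^{k-1},
$$
where $\varphi+g>0$. If $g(\lambda)<0$, then $f(\lambda)>H(\lambda)\ge\gamma$. Hence $\gamma_{k,\ell}\ge\gamma$.

Conversely, $H'(\lambda_0)=0$ gives $g(\lambda_0)=0$ and $f(\lambda_0)=\gamma$. By the mean value theorem, there are points arbitrarily close to $\lambda_0$ on its right where $H'>0$, that is, where $g<0$. Continuity of $f$ gives $\gamma_{k,\ell}\le\gamma$. ∎

## 7. Square windows

Walzer asks about the table $\mathbb Z_m^2$, with $n=m^2$ cells, whose windows are the $n$ translates of an $\ell\times\ell$ square.

**Corollary.** *In this model, for $k,\ell\ge2$, the limit $\varphi_\square(\lambda)=\lim_{m\to\infty}D(0,\lambda)$ exists. Parts 1 and 2 of the Theorem hold with $\varphi_\square$ in place of $\varphi$ in (1).*

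*Proof.* Fix $r\ge\ell$. Pack $\lfloor m/r\rfloor^2$ disjoint $r\times r$ tiles into the table, and discard the $1$-keys that are not confined to a tile. For the remaining keys, $U$ is a sum over tiles. So $D(0,\lambda)$ is within $O(\lambda\ell/r)+o(1)$ of the expected number of unplaced keys per cell in one tile. That number does not depend on $m$, and $r$ is arbitrary, so the limit exists. For $\lambda>0$ it satisfies $0<\mathbb E(Y-\ell^2)^+\le\varphi_\square(\lambda)\le\lambda$.

This replaces Lemma 2. Sections 2 and 4 apply unchanged. In Section 5, use horizontal runs and pairs, and the bound $|B|\le\ell^2xn$. ∎

We do not claim a closed form for $\varphi_\square$.
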